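# A short proof of filter stability beyond the Beneš filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui and Rubenthaler proved that the optimal filter of a linearly observed scalar diffusion with bounded drift forgets its initial condition at some polynomial rate. We derive their theorem from three short lemmas, under weaker hypotheses and with an explicit bound of order $t^{-1/2}$. The point is that filters started from different points are stochastically ordered. Their Wasserstein distance is therefore the difference of their means, which an entropy identity controls. A further short argument makes the rate exponential.

## 1. Results

Consider the real-valued signal and observation

$$dX_t=f(X_t)\,dt+dV_t,\qquad dY_t=hX_t\,dt+dW_t,\qquad Y_0=0.$$

Here $h\ne0$, and $V,W$ are independent Brownian motions, independent of $X_0$. Let $P^\mu$ be the law of $(X,Y)$ when $X_0$ has law $\mu$, and let $\mathcal Y_t=\sigma(Y_s:s\le t)$. The filter $\pi_t^\mu=P^\mu(X_t\in\cdot\mid\mathcal Y_t)$ is a functional of $\mu$ and $Y$. Using another prior $\nu$ in this functional gives the wrongly initialized filter $\pi_t^\nu$. A superscript $x$ stands for the prior $\delta_x$.

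Write $\|\gamma\|=\sup_A|\gamma(A)|$. Two priors are *$\kappa$-comparable* if $a\mu\le\nu\le b\mu$ for some $a,b>0$ with $b/a\le\kappa$. Since $a\le1\le b$, this implies $\nu\le\kappa\mu$ and $\mu\le\kappa\nu$. They are *comparable* if this holds for some $\kappa$.

**Theorem (Bui–Rubenthaler [4, Theorem 1.2]).** *Suppose that $f\in C^1$, that $|f|,|f'|\le M$, and that $\mu$ has sub-Gaussian tails. There is $\nu_0>0$ such that $E^\mu\|\pi_t^\mu-\pi_t^\nu\|=O(t^{-\nu_0})$ whenever $\nu$ is comparable to $\mu$.*

### Previous work

The proof in [4] discretizes time and estimates the one-step likelihood by long Gaussian computations, partly done by computer algebra. It then truncates the filter to random compact sets, builds a two-step Feynman–Kac representation with mixing kernels, and balances the truncation error against the mixing rate. I know of no other proof, and of no better rate under these hypotheses. The authors state that they believe their rate is not sharp [4, Remark 1.3].

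Exponential rates are known under other assumptions:

- Atar [2] treats ergodic signals with small observation noise.
- Stannat [9] needs a convexity condition, which here requires $f'+f^2+h^2x^2$ to be uniformly convex.
- Nguyen and Park [8] treat linear drifts.

For general Lipschitz drifts, van Handel [10, Theorems 3.3 and 3.9] proves stability in the bounded-Lipschitz distance, without a rate.

### What is new

From now on we assume only that **$f$ is $M$-Lipschitz**, and we set

$$K=\sqrt{(1+M)^2+h^2}.$$

**Theorem 1.** *If $\mu$ has finite variance $\sigma^2$ and $\mu,\nu$ are $\kappa$-comparable, then for all $t>1$,*

$$E^\mu\|\pi_t^\mu-\pi_t^\nu\|\le\frac{2K^2\sigma}{|h|}\sqrt{\frac{\kappa}{t-1}}.$$

This contains the Bui–Rubenthaler theorem, with $\nu_0=1/2$. The proof, in Section 3, uses no truncation, density estimates or mixing conditions.

Each of its three lemmas uses a classical device: the path switching of Karlin and McGregor [6], coupling by change of measure as in [1], and the entropy identity used for filters by Clark, Ocone and Coumarbatch [5]. On its own, that identity controls only the conditional means. The new observation is that path switching turns it into control of the whole filter.

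Section 4, which is not needed for Theorem 1, improves the rate.

**Theorem 2.** *There are $C,\lambda>0$, depending only on $M$ and $h$, such that under the hypotheses of Theorem 1,*

$$E^\mu\|\pi_t^\mu-\pi_t^\nu\|\le C\kappa^2(1+\sigma)e^{-\lambda t}\qquad(t\ge0).$$

*If also $|f|\le M$, the bound holds without the factor $1+\sigma$ and without any moment assumption.*

Like the theorem of [4], these results are one-dimensional.

## 2. Standard facts

Let $S^\mu$ be the law of the signal path. The Kallianpur–Striebel formula, which also defines the wrongly initialized filter in [4], reads $\pi^\mu_t=\rho^\mu_t/Z^\mu_t$, where $Z_t^\mu=\rho_t^\mu(1)$ and

$$\rho_t^\mu(\varphi)=\int\varphi(\xi_t)\Lambda_t(\xi)\,S^\mu(d\xi),\qquad \Lambda_t(\xi)=\exp\Big(h\int_0^t\xi_s\,dY_s-\frac{h^2}2\int_0^t\xi_s^2\,ds\Big).$$

Signal paths are locally Hölder, so we may take $\int\xi\,dY$ to be the almost sure limit of its dyadic Riemann sums. This version is jointly measurable and linear in $\xi$.

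Let $m_t^\mu$ be the mean of $\pi_t^\mu$. We use three textbook facts; see [3, Chapter 3] and, for (F3), [7, Theorems 7.12 and 7.13].

**(F1) Likelihood.** $Z_t^\mu>0$ is the density of the $P^\mu$-law of $Y_{[0,t]}$ with respect to Wiener measure. In particular, all the $P^\mu$ have the same null sets in $\mathcal Y_t$.

**(F2) Restarting.** $\pi^\nu_{s+t}$ is the filter at time $t$ computed from the prior $\pi^\nu_s$ and the observation $Y_{s+\cdot}-Y_s$. Under $P^\mu$ and given $\mathcal Y_s$, this observation has the law of $Y$ under $P^{\pi_s^\mu}$. (Both statements follow from the Markov property of the signal and the multiplicativity of $\Lambda$.)

**(F3) Innovations.** If $\mu$ has finite variance, then $I_t^\mu=Y_t-h\int_0^tm_s^\mu\,ds$ is a $(\mathcal Y_t)$-Brownian motion under $P^\mu$, and

$$\log Z_t^\mu=h\int_0^tm_s^\mu\,dY_s-\frac{h^2}2\int_0^t(m_s^\mu)^2\,ds.$$

Since $\rho_t^\mu$ is linear in $\mu$,

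$$\pi_t^\mu=\int\pi_t^x\,\hat\mu_t(dx),\qquad\text{where }\ \hat\mu_t(dx)=\frac{Z_t^x}{Z_t^\mu}\,\mu(dx).\tag{1}$$

If $\mu,\nu$ are $\kappa$-comparable, then so are $\hat\mu_t,\hat\nu_t$, and so are $\pi_t^\mu,\pi_t^\nu$.

For laws on $\mathbb R$ with finite mean, we use the Wasserstein distance in the form

$$D(\alpha,\beta)=\int_{\mathbb R}\big|\alpha(u,\infty)-\beta(u,\infty)\big|\,du.$$

It is jointly convex, and integration by parts gives $|\alpha(\varphi)-\beta(\varphi)|\le\operatorname{Lip}(\varphi)\,D(\alpha,\beta)$. Write $\alpha\preceq\beta$ if $\alpha(u,\infty)\le\beta(u,\infty)$ for all $u$. In that case $D(\alpha,\beta)$ is the mean of $\beta$ minus the mean of $\alpha$.

Finally, $H$ denotes relative entropy.

## 3. Proof of Theorem 1

**Lemma 1 (order).** *For $x<x'$ and $t\ge0$, almost surely $\pi_t^x\preceq\pi_t^{x'}$. Hence $D(\pi_t^x,\pi_t^{x'})=|m_t^x-m_t^{x'}|$.*

*Proof.* Fix the observation path and let $\varphi=1_{(u,\infty)}$. Then

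$$Z_t^xZ_t^{x'}\big(\pi_t^{x'}(\varphi)-\pi_t^x(\varphi)\big)=\iint\big(\varphi(\xi'_t)-\varphi(\xi_t)\big)\,\Lambda_t(\xi)\Lambda_t(\xi')\,S^x(d\xi)\,S^{x'}(d\xi').$$

Let $\tau$ be the first time at which $\xi$ and $\xi'$ meet, and exchange the two paths after $\tau$. By the strong Markov property, this exchange preserves $S^x\otimes S^{x'}$. It also preserves $\tau$ and the product $\Lambda_t(\xi)\Lambda_t(\xi')$, which depends only on $\xi+\xi'$ and $\xi^2+\xi'^2$.

On $\{\tau\le t\}$ the exchange reverses the sign of the integrand, so this event contributes zero. On $\{\tau>t\}$ we have $\xi_t<\xi_t'$ by continuity, so the integrand is nonnegative. ∎

**Lemma 2 (smoothing).** *Fix $t\ge1$, and let $L^\alpha$ be the law of $(X_t,Y_{[0,t]})$ under $P^\alpha$. For all $x,x'$, and all priors $\alpha,\beta$ with finite mean,*

$$H(L^x\mid L^{x'})\le\tfrac12K^2(x-x')^2,\qquad E^\alpha\|\pi_t^\alpha-\pi_t^\beta\|\le K\,D(\alpha,\beta).$$

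*Proof.* Work under $P^x$. Put $\ell_s=(x'-x)(1-s)_+$ and $\tilde X=X+\ell$, so that $\tilde X_0=x'$ and $\tilde X_t=X_t$. Then

$$d\tilde X_s=f(\tilde X_s)\,ds+(dV_s+v_s\,ds),\qquad dY_s=h\tilde X_s\,ds+(dW_s+w_s\,ds),$$

where $v=\dot\ell+f(X)-f(\tilde X)$ and $w=-h\ell$. These satisfy $v_s^2+w_s^2\le K^2(x-x')^2\,1_{\{s\le1\}}$.

By Girsanov's theorem, $(\tilde X,Y)$ has law $P^{x'}$ under the measure

$$\tilde P=\exp\Big(-\int_0^1v\,dV-\int_0^1w\,dW-\frac12\int_0^1(v^2+w^2)\,ds\Big)P^x.$$

Thus $L^x$ and $L^{x'}$ are the laws of the same random variable under $P^x$ and $\tilde P$. Hence

$$H(L^x\mid L^{x'})\le H(P^x\mid\tilde P)=\tfrac12E^x\int_0^1(v^2+w^2)\,ds\le\tfrac12K^2(x-x')^2.$$

By Pinsker's inequality, $x\mapsto L^x(A)$ is $K/2$-Lipschitz for every event $A$. Therefore $\|L^\alpha-L^\beta\|\le\frac K2D(\alpha,\beta)$.

Let $L$ be the law that has the $Y$-marginal of $L^\alpha$ and gives $X_t$ the conditional law $\pi_t^\beta$. Then $\|L^\beta-L\|$ is the distance between the $Y$-marginals of $L^\beta$ and $L^\alpha$, so it is at most $\|L^\alpha-L^\beta\|$. Consequently

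$$E^\alpha\|\pi_t^\alpha-\pi_t^\beta\|=\|L^\alpha-L\|\le2\|L^\alpha-L^\beta\|\le K\,D(\alpha,\beta).\qquad∎$$

Restarting at time $s$ by (F2), we obtain

$$E^\mu\big[\,\|\pi_t^\mu-\pi_t^\nu\|\ \big|\ \mathcal Y_s\big]\le K\,D(\pi_s^\mu,\pi_s^\nu)\qquad(0\le s\le t-1).\tag{2}$$

**Lemma 3 (information).** *If $\mu$ has finite variance $\sigma^2$, then*

$$\int\mu(dx)\,E^x\int_0^\infty(m_s^x-m_s^\mu)^2\,ds\le\frac{2K^2\sigma^2}{h^2}.$$

*Proof.* Let $t\ge1$. By (F3),

$$\log\frac{Z_t^x}{Z_t^\mu}=h\int_0^t(m_s^x-m_s^\mu)\,dI_s^x+\frac{h^2}2\int_0^t(m_s^x-m_s^\mu)^2\,ds.$$

The stochastic integral has $P^x$-mean zero for $\mu$-almost every $x$, because

$$\int\mu(dx)\,E^x\int_0^t(m_s^x-m_s^\mu)^2ds\le4E^\mu\int_0^tX_s^2\,ds<\infty.$$

By (F1), the $P^x$-mean of $\log(Z_t^x/Z_t^\mu)$ is the relative entropy of the $Y$-marginals of $L^x$ and $L^\mu$. Convexity of $H$ and Lemma 2 then give

$$\frac{h^2}2E^x\int_0^t(m_s^x-m_s^\mu)^2ds\le H(L^x\mid L^\mu)\le\frac{K^2}2\int(x-x')^2\,\mu(dx').$$

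Integrate against $\mu(dx)$ and let $t\to\infty$. ∎

**Proof of Theorem 1.** Use (1), convexity of $D^2$, Lemma 1 (with Fubini's theorem), and $\hat\nu_s\le\kappa\hat\mu_s$. Almost surely,

$$D(\pi_s^\mu,\pi_s^\nu)^2\le\iint(m_s^x-m_s^{x'})^2\,\hat\mu_s(dx)\,\hat\nu_s(dx')\le2\kappa\int(m_s^x-m_s^\mu)^2\,\hat\mu_s(dx).$$

By (F1), the $P^\mu$-expectation of the last integral is $\int\mu(dx)\,E^x(m_s^x-m_s^\mu)^2$. So (2), Jensen's inequality and Lemma 3 give

$$(t-1)\big(E^\mu\|\pi_t^\mu-\pi_t^\nu\|\big)^2\le K^2\int_0^{t-1}E^\mu\big[D(\pi_s^\mu,\pi_s^\nu)^2\big]\,ds\le\frac{4\kappa K^4\sigma^2}{h^2}.\qquad∎$$

This completes the proof of the Bui–Rubenthaler theorem.

## 4. The exponential rate

We keep Lemmas 1 and 2 and replace Lemma 3 by a contraction estimate. Replacing $Y$ by $-Y$ if necessary, assume $h>0$. Put

$$T=(64K/h)^2,\qquad\varepsilon_t=2^{-\lfloor t/(T+1)\rfloor}.$$

Call a pair of priors $(\alpha,\beta)$ *good* if they have finite variance, are $2$-comparable, and satisfy $\pi_s^\alpha\preceq\pi_s^\beta$ almost surely for almost every $s$.

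**Lemma 4.** *If $(\alpha,\beta)$ is good, then $E^\alpha\|\pi_t^\alpha-\pi_t^\beta\|\le\varepsilon_t$ for all $t\ge0$.*

*Proof.* Let $A=I_T^\alpha/\sqrt T$ and $B=I_T^\beta/\sqrt T$, and write $D_s=D(\pi_s^\alpha,\pi_s^\beta)$. Since the filters are ordered,

$$A-B=\frac h{\sqrt T}\int_0^TD_s\,ds\ge0.$$

By (F3), $A$ is standard normal under $P^\alpha$, and $B$ is standard normal under $P^\beta$. The oscillation of $\arctan$ is less than $4$, and $\|P^\alpha-P^\beta\|\le\|\alpha-\beta\|$. Hence

$$E^\alpha[\arctan A-\arctan B]=E^\beta\arctan B-E^\alpha\arctan B\le4\|\alpha-\beta\|.$$

Also $E^\alpha[1+A^2+B^2]\le4$, because $P^\alpha\le2P^\beta$. The mean value theorem gives

$$A-B\le(1+A^2+B^2)(\arctan A-\arctan B),$$

so $E^\alpha[(A-B)^{1/2}]\le4\|\alpha-\beta\|^{1/2}$ by the Cauchy–Schwarz inequality.

Let $t\ge T+1$. By (2) and conditional Jensen, $E^\alpha[\|\pi_t^\alpha-\pi_t^\beta\|^{1/2}]\le E^\alpha[(KD_s)^{1/2}]$ for every $s\le T$. Averaging over $s$ and using concavity again,

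$$E^\alpha\big[\|\pi_t^\alpha-\pi_t^\beta\|^{1/2}\big]\le E^\alpha\Big[\Big(\frac KT\int_0^TD_s\,ds\Big)^{1/2}\Big]=\frac18E^\alpha\big[(A-B)^{1/2}\big]\le\frac12\|\alpha-\beta\|^{1/2}.\tag{3}$$

By (F2) and Fubini's theorem, for each $r$ the pair $(\pi_r^\alpha,\pi_r^\beta)$ is almost surely good. Cut $[0,t]$ into $\lfloor t/(T+1)\rfloor$ intervals of length at least $T+1$, and apply (3) conditionally on each. This gives $E^\alpha[\|\pi_t^\alpha-\pi_t^\beta\|^{1/2}]\le\varepsilon_t$, a bound that is trivial for $t<T+1$. Since $\|\pi_t^\alpha-\pi_t^\beta\|\le1$, the lemma follows. ∎

**Proof of Theorem 2.** For bounded $g$, define the signed measure

$$\Gamma_t(g)=\int g(x)\,(\pi_t^x-\pi_t^\mu)\,\hat\mu_t(dx).$$

It is linear in $g$ and vanishes on constants. If a prior $\beta$ is proportional to $g\mu$, then (1) gives

$$\Gamma_t(g)=\hat\mu_t(g)\,(\pi_t^\beta-\pi_t^\mu).\tag{4}$$

*Densities with one jump.* Let $\beta$ be proportional to $(1+1_{(c,\infty)})\mu$. By (1) and antisymmetry,

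$$\Gamma_s(1_{(c,\infty)})=\iint_{x\le c<x'}(\pi_s^{x'}-\pi_s^x)\,\hat\mu_s(dx)\,\hat\mu_s(dx').$$

So Lemma 1 and (4) show that $(\mu,\beta)$ is good. Lemma 4 and (4) then give

$$E^\mu\|\Gamma_t(1_{(c,\infty)})\|\le2\varepsilon_t\qquad\text{for every }c.\tag{5}$$

*General densities.* We may assume $\sigma>0$, since otherwise $\mu=\nu$. Let $\bar x$ be the mean of $\mu$, and let $n\ge1$ be an integer. Cut $\mathbb R$ into intervals, open on the left, at the points $\bar x+j\sigma/n$ with $|j|\le n^2$. Let $g$ be the $\mu$-average of $d\nu/d\mu$ on each interval, with $g=a$ on intervals of measure zero. Put $\nu'=g\mu$.

The function $g$ takes values in $[a,b]$ and has at most $3n^2$ jumps. By (4), (5) and linearity,

$$E^\mu\|\pi_t^{\nu'}-\pi_t^\mu\|\le6\kappa n^2\varepsilon_t.$$

The laws $\nu$ and $\nu'$ give the same mass to each interval, so the bounded intervals contribute at most $\sigma/n$ to $D(\nu,\nu')$. Both laws are at most $\kappa\mu$, so by Chebyshev's inequality the two unbounded intervals contribute at most

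$$2\int_{n\sigma}^\infty\frac{\kappa\sigma^2}{u^2}\,du=\frac{2\kappa\sigma}n.$$

Thus $D(\nu,\nu')\le3\kappa\sigma/n$. Since $P^\mu\le\kappa P^\nu$, Lemma 2 yields

$$E^\mu\|\pi_t^\nu-\pi_t^{\nu'}\|\le3\kappa^2K\sigma/n.$$

Adding the two estimates and taking $n=\lceil\varepsilon_t^{-1/3}\rceil$, we get

$$E^\mu\|\pi_t^\mu-\pi_t^\nu\|\le(24\kappa+3\kappa^2K\sigma)\,\varepsilon_t^{1/3}.$$

This proves the first claim, with $\lambda=\dfrac{\log2}{3(T+1)}$.

*Bounded drift.* Suppose $|f|\le M$, and let $\mu$ be arbitrary. The random variable

$$X_1-\frac{Y_1}h=\int_0^1(X_1-X_s)\,ds-\frac{W_1}h$$

has $L^2$ norm at most $M+1+1/h$. As $Y_1$ is $\mathcal Y_1$-measurable, the standard deviation of $\pi_1^\mu$ has expectation at most $M+1+1/h$. Restart at time $1$ by (F2), apply the first claim to the $\kappa$-comparable priors $\pi_1^\mu,\pi_1^\nu$, and enlarge $C$. ∎
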